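\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}

\title[The anticanonical Iitaka inequality]{A short proof of the anticanonical Iitaka inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an algebraic fibre space $f:X\rightarrow Y$ with general fibre $F$, Chang showed that $\kappa(X,-K_X)\leq \kappa(F,-K_F)+\kappa(Y,-K_Y)$ when $X$ is klt and the stable base locus of $-K_X$ does not dominate $Y$. We give a short proof of this theorem in its full logarithmic form. The point is that anticanonical sections on $X$ are determined by their values over one subvariety of $Y$ of dimension $\kappa(Y,-K_Y)$.
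\end{abstract}

\maketitle

\section{Introduction}

Let $f:X\rightarrow Y$ be an algebraic fibre space in characteristic zero, with general fibre $F$. Iitaka's subadditivity problem concerns the lower bound $\kappa(F)+\kappa(Y)$ for $\kappa(X)$. Chang found that, under suitable hypotheses, anticanonical divisors satisfy the opposite inequality \cite[Theorems 1.1 and 4.1]{Ch}. This note gives a simpler proof of that result.

\begin{theorem}[cf. Theorem \ref{main}]\label{intro}
Let $f:X\rightarrow Y$ be an algebraic fibre space of normal projective varieties, $(X,\Delta)$ a pair whose general fibre $(F,\Delta_F)$ is klt, and $D$ a $\bQ$-Cartier $\bQ$-divisor on $Y$. If the stable base locus of $L:=-(K_X+\Delta)-f^*D$ does not dominate $Y$, then
\[
\kappa(X,L)\leq \kappa(F,L|_F)+\kappa(Y,-K_Y-D).
\]
For $\Delta=0$ and $D=0$ this reads $\kappa(X,-K_X)\leq \kappa(F,-K_F)+\kappa(Y,-K_Y)$.
\end{theorem}

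We deduce it from the following estimate, in which $X_y$ is the fibre over $y$.

\begin{theorem}[cf. Theorem \ref{mult}]\label{intromult}
There is a dense open set $U\subset Y$, depending only on $f$, with the following property. If a pair $(X,B)$ is klt over the generic point of $Y$ and $K_X+B\sim_\bQ -f^*D$, then some effective $G\sim_\bQ -K_Y-D$ satisfies $\mult_yG\geq\mult_{X_y}B$ for all $y\in U$.
\end{theorem}

The closest earlier results are these:
\begin{itemize}
\item In \cite[Section 4]{EG}, Ejiri and Gongyo proved that restriction to a general fibre is injective on sections of nef relative anticanonical divisors. We borrow two devices from them: moving the boundary slightly towards a given divisor, and blowing up a fibre.

\item In \cite{Ch}, Chang proved Theorem \ref{intro}, for $\bQ$-Gorenstein $Y$, starting from Ambro's theorem on the moduli divisor \cite[Theorem 3.3]{A}. That proof descends effectivity to $Y$ by flattening, obtains an injectivity theorem for $\kappa(Y,-K_Y-D)=0$, and applies it over the fibres of a resolved Iitaka fibration of $-K_Y-D$. Singular $Y$ requires one more reduction. The changes of model create boundaries with negative coefficients, which have to be carried through the intermediate statements.

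\item In \cite[Theorem 3.1]{BBC}, Benozzo, Brivio and Chang weakened the condition on the base locus to the triviality of an asymptotic multiplier ideal. They follow the same plan (see \cite[Section 1.1]{BBC}), and also treat positive characteristic, which we do not.
\end{itemize}

Our proof also starts from Ambro's theorem, and otherwise uses only textbook facts. The new step is to restrict to a \emph{multisection} $S$ of the Iitaka map of $-K_Y-D$ instead of a fibre. Such an $S$ has dimension $\kappa(Y,-K_Y-D)$ and lies in no effective divisor $\bQ$-linearly equivalent to $-K_Y-D$. By Theorem \ref{intromult}, no nonzero section of a multiple of $L$ can then vanish on $f^{-1}(S)$, and a dimension count ends the proof. The canonical divisor and the singularities of $S$ play no role. So we need no flattening, no resolution of the Iitaka fibration, no reduction to a smooth base and no extension of the statements to non-effective boundaries, and all values of $\kappa(Y,-K_Y-D)$ are treated at once. The argument also gives the inequality of \cite[Theorem 3.1]{BBC}.

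Section 2 fixes notation and states Ambro's theorem. Theorem \ref{intromult} is proved in Section 3 and Theorem \ref{intro} in Section 4. Section 5 comments on the hypotheses and on the input from \cite{A}.

\section{Preliminaries}

The ground field $k$ is algebraically closed of characteristic zero, and points are closed unless we say otherwise. Throughout, $f:X\rightarrow Y$ is an \emph{algebraic fibre space}, that is, a surjective morphism of normal projective varieties with connected fibres, and $D$ is a $\bQ$-Cartier $\bQ$-divisor on $Y$. We assume $n:=\dim Y\geq1$, since Theorem \ref{intro} is trivial for $n=0$.

A \emph{pair} $(X,B)$ has $B$ an effective $\bQ$-divisor and $K_X+B$ $\bQ$-Cartier. Our terminology for singularities is that of \cite{KM}. By generic smoothness on a log resolution, a pair is klt over the generic point of $Y$ if and only if its restriction to a general fibre is klt.

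\subsection{Linear systems.}

For a $\bQ$-divisor $H$ on a normal projective variety, $|H|_\bQ$ is the set of effective $\bQ$-divisors that are $\bQ$-linearly equivalent to $H$. We say that a member \emph{contains} a set if its support does. The Iitaka dimension of $H$ is the largest dimension of the image of the rational map given by $|mH|$, over all $m>0$ with $mH$ integral. It is $-\infty$ if $|H|_\bQ=\emptyset$. When $H$ is $\bQ$-Cartier, its stable base locus $\mathbf{B}(H)$ is the base locus of $|mH|$ for sufficiently divisible $m$.

\subsection{The discriminant and the moduli divisor.}\label{cbf}

Let $(X,B)$ be a pair which is klt over the generic point of $Y$, with $K_X+B\sim_\bQ-f^*D$. A \emph{model} of $Y$ is a proper birational morphism $\mu:Y'\rightarrow Y$ with $Y'$ normal. We define the canonical divisors of all models by the same rational form.

Given a model, let $X'$ be the normalized main component of $X\times_YY'$, with projections $\pi:X'\rightarrow X$ and $f':X'\rightarrow Y'$, and write $K_{X'}+B'=\pi^*(K_X+B)$. For a prime divisor $P\subset Y'$, let $b_P$ be the largest $t$ for which $(X',B'+tf'^*P)$ is sub-lc over the generic point of $P$. The \emph{discriminant} and the \emph{moduli divisor} on $Y'$ are
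\[
B_{Y'}:=\sum_P(1-b_P)P,\qquad M_{Y'}:=-\mu^*D-K_{Y'}-B_{Y'}.
\]
Both are compatible with push-forward between models. On $Y$ itself we have $B_Y\geq0$. Indeed, for $t\geq0$ a component of $f^*P$ dominating $P$ has coefficient at least $t$ in $B+tf^*P$, so $b_P\leq1$.

\begin{theorem}[{Ambro \cite[Definition 3.2 and Theorem 3.3]{A}}]\label{ambro}
In this situation there is a model $Y_1$ such that:
\begin{enumerate}
\item $M_{Y_1}\sim_\bQ h^*A$ for a proper contraction $h:Y_1\rightarrow T$ and a nef and big $\bQ$-divisor $A$ on $T$. In particular, $|M_{Y_1}|_\bQ\neq\emptyset$.
\item For every model $Y'$ dominating $Y_1$, the divisor $M_{Y'}$ is the pullback of $M_{Y_1}$.
\end{enumerate}
\end{theorem}

Ambro also requires $f_*\cO_X(\lceil\mathbf{A}(X,B)\rceil)$ to have rank one, where $\mathbf{A}(X,B)$ is the discrepancy b-divisor. This is automatic here: over the generic point of $Y$, the divisor $\lceil\mathbf{A}(X,B)\rceil$ is effective and exceptional on every resolution of $X$.

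\section{Multiplicities on the base}

Fix a dense open subset $U$ of the smooth locus of $Y$ over which $f$ is flat with normal integral fibres. For $y\in U$, both $f$ and $X$ are smooth at the generic point of $X_y$. We write $\mult_{X_y}B$ for the multiplicity of an effective $\bQ$-divisor $B$ at that generic point. It is positive exactly when $B$ contains $X_y$.

The divisor $G$ below is constructed as in the proof of \cite[Theorem 4.1]{A}. For earlier uses of the canonical bundle formula in the study of $-K_Y$, see \cite{FG,BC}.

\begin{theorem}\label{mult}
Let $(X,B)$ be a pair which is klt over the generic point of $Y$, with $K_X+B\sim_\bQ-f^*D$. Then there is $G\in|-K_Y-D|_\bQ$ such that
\[
\mult_yG\geq\mult_{X_y}B\qquad\text{for every }y\in U.
\]
\end{theorem}

Note that $U$ does not depend on $B$, and that $(X,B)$ need not be klt along $X_y$.

\begin{proof}
By Theorem \ref{ambro}(1), there are $u\in k(Y)^*$ and an integer $q>0$ with $M_{Y_1}+\frac1q\dv_{Y_1}(u)\geq0$. Pulling back to a common model by (2), and then pushing forward, we get $M_{Y'}+\frac1q\dv_{Y'}(u)\geq0$ on every model $\mu:Y'\rightarrow Y$. Set $G:=-K_Y-D+\frac1q\dv_Y(u)$. Then $K_Y+G$ is $\bQ$-Cartier, and the last inequality says that
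\begin{equation}\label{key}
\mu^*(K_Y+G)-K_{Y'}\geq B_{Y'}.
\end{equation}
Taking $Y'=Y$ gives $G\geq B_Y\geq0$, so $G\in|-K_Y-D|_\bQ$.

Now let $\mu$ be the blow-up of $y\in U$, and put $E:=\mu^{-1}(y)$. (If $n=1$, then $\mu$ is the identity and $E=y$.) The coefficients of $E$ in \eqref{key} give
\begin{equation}\label{down}
\mult_yG-(n-1)\geq1-b_E.
\end{equation}
Let $V\subset f^{-1}(U)$ be the open set where $f$ is smooth. By flatness, $V':=V\times_YY'$ is the blow-up of the smooth variety $V$ along the smooth subvariety $V\cap X_y$, which has codimension $n$. Thus $V'$ is an open subset of $X'$, on which $f'^*E$ is the prime divisor $Q=(V\cap X_y)\times E$. The coefficient of $Q$ in $B'$ is $\mult_{X_y}B-(n-1)$. Since $Q$ dominates $E$, its coefficient in $B'+b_Ef'^*E$ is at most $1$. That is,
\begin{equation}\label{up}
1-b_E\geq\mult_{X_y}B-(n-1).
\end{equation}
The theorem follows from \eqref{down} and \eqref{up}.
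\end{proof}

\section{The inequality of Iitaka dimensions}

We prove Theorem \ref{intro} in the following form.

\begin{theorem}\label{main}
Let $(X,\Delta)$ be a pair, and put $L:=-(K_X+\Delta)-f^*D$. Let $F$ be a general fibre of $f$. Assume one of the following:
\begin{enumerate}
\item[(a)] $(F,\Delta_F)$ is klt and $\mathbf{B}(L)$ does not dominate $Y$;
\item[(b)] $(X,\Delta+\Gamma)$ is klt over the generic point of $Y$ for some $\Gamma\in|L|_\bQ$.
\end{enumerate}
Then $\kappa(X,L)\leq\kappa(F,L|_F)+\kappa(Y,-K_Y-D)$.
\end{theorem}

Condition (a) implies (b). Indeed, for sufficiently divisible $m\geq2$ the system $|mL|$ is free over a dense open subset of $Y$, and by Bertini's theorem on a log resolution of $(X,\Delta)$ we can take $\Gamma$ to be $\frac1m$ times a general member. So we assume (b) from now on, and write $H:=-K_Y-D$.

\begin{proposition}\label{descent}
For every $N\in|L|_\bQ$ there is $G\in|H|_\bQ$ which contains every point $y\in U$ such that $N$ contains $X_y$. In particular, $\kappa(Y,H)\geq0$.
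\end{proposition}

\begin{proof}
For a rational number $0<\varepsilon<1$, put
\[
B:=\Delta+(1-\varepsilon)\Gamma+\varepsilon N.
\]
Then $B\geq\varepsilon N\geq0$ and $K_X+B\sim_\bQ-f^*D$. On a log resolution of $(X,\Delta+\Gamma+N)$, the discrepancies of $(X,B)$ depend continuously on $\varepsilon$. Hence $(X,B)$ is klt over the generic point of $Y$ for small $\varepsilon$, and Theorem \ref{mult} provides $G$. For the last assertion, take $N=\Gamma$.
\end{proof}

The next lemma produces the multisection. It holds for any $\bQ$-divisor $H$ with $\kappa(Y,H)\geq0$.

\begin{lemma}\label{slice}
There is an irreducible closed subset $S\subset U$ of dimension $r:=\kappa(Y,H)$ which is contained in no member of $|H|_\bQ$.
\end{lemma}

\begin{proof}
Choose $a>0$ with $aH$ integral and nonzero sections $s_0,\dots,s_r\in H^0(Y,aH)$ such that $s_1/s_0,\dots,s_r/s_0$ are algebraically independent. These ratios define a dominant morphism $U\setminus\{s_0=0\}\rightarrow\bA^r$. Let $\xi$ be a closed point of its generic fibre, and let $S$ be the closure of $\xi$ in $U$. The local ring $\cO_{Y,\xi}$ contains the field $K:=k(s_1/s_0,\dots,s_r/s_0)$, and its residue field is finite over $K$. Hence $\dim S=r$.

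Every member of $|H|_\bQ$ is $\frac1{ja}$ times the zero divisor of a nonzero section $s\in H^0(Y,jaH)$, for some $j\geq1$. The function $w:=s/s_0^j\in\cO_{Y,\xi}$ is algebraic over $K$, since otherwise the sections $s_0^{j-1}s_i$ and $s$ would define a map with image of dimension $r+1>\kappa(Y,H)$. Therefore $K[w]\subset\cO_{Y,\xi}$ is a field, and $w$ is a unit. So $s$ does not vanish at $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $m>0$ such that $mL$ is Cartier and $|mL|$ computes $\kappa(X,L)$. Let $X^\circ$ be the complement of the base locus of $|mL|$, and let $\phi:X^\circ\rightarrow\bP^l$ be the morphism given by a basis $\sigma_0,\dots,\sigma_l$ of $H^0(X,mL)$. Thus $\dim\phi(X^\circ)=\kappa(X,L)$.

The image $W$ of $(f,\phi):X^\circ\rightarrow Y\times\bP^l$ is constructible and dominates $Y$. Its fibre over $y$ is $\phi(X^\circ\cap X_y)$. After shrinking $U$, we may assume that for all $y\in U$ these fibres are nonempty of the same dimension $e$. Since $\phi|_{X_y}$ is given by sections of $mL|_{X_y}$, we have $e\leq\kappa(F,L|_F)$ for every fibre $F$ over $U$.

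Now take $S\subset U$ as in Lemma \ref{slice}, and put $\Sigma:=\phi(X^\circ\cap f^{-1}(S))$. This set is the projection to $\bP^l$ of the part of $W$ lying over $S$, so $\dim\Sigma\leq e+\dim S$.

We claim that $\Sigma$ is dense in $\phi(X^\circ)$. If not, some homogeneous polynomial $p$ of degree $d\geq1$ vanishes on $\Sigma$ but not on $\phi(X^\circ)$. Then $p(\sigma_0,\dots,\sigma_l)$ is a nonzero section of $dmL$ which vanishes on $X^\circ\cap f^{-1}(S)$ and on $X\setminus X^\circ$. Hence a member of $|L|_\bQ$ contains $f^{-1}(S)$. By Proposition \ref{descent}, a member of $|H|_\bQ$ contains $S$, contrary to the choice of $S$. This proves the claim, and so
\[
\kappa(X,L)=\dim\Sigma\leq e+\dim S\leq\kappa(F,L|_F)+\kappa(Y,-K_Y-D).\qedhere
\]
\end{proof}

\section{Further remarks}

\subsection{The hypotheses.}

The proof does not require $K_Y$ to be $\bQ$-Cartier. The multiplier ideal condition of \cite[Theorem 3.1]{BBC} implies (b), because the asymptotic multiplier ideal is computed by $\frac1m$ times a general member of $|mL|$ for sufficiently divisible $m$ (see \cite[Section 3.1]{BBC}). So Theorem \ref{main} contains the inequality proved there.

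The klt condition leaves room for the perturbation in Proposition \ref{descent}. It cannot be relaxed to log canonicity, as the following standard example shows.

\begin{example}
Let $X$ be the blow-up of $\bP^2$ at a point, with its ruling $f:X\rightarrow Y=\bP^1$. Let $\Delta$ be the exceptional curve, and let $D=-K_Y$. Then $(X,\Delta)$ is log canonical, and $L$ is linearly equivalent to the pullback of a line, so $\mathbf{B}(L)=\emptyset$. However, $\kappa(X,L)=2$, while $\kappa(F,L|_F)+\kappa(Y,-K_Y-D)=1$.
\end{example}

\subsection{The role of Ambro's theorem.}

Theorem \ref{ambro} is used once, to obtain \eqref{key}. An effectivity statement of this kind is implicit in any proof of Theorem \ref{intro}. Indeed, when $L\sim_\bQ0$ the inequality says exactly that $\kappa(Y,B_Y+M_Y)\geq0$, in the notation of Section \ref{cbf} with $B=\Delta$. We do not reprove Ambro's theorem. What is simplified here is the deduction of the inequality from it, which is carried out in \cite[Theorem 3.8 and Section 4]{Ch} and in \cite[Section 3]{BBC}.

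\end{document}
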